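\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Continuum-wise hyperbolicity and L-shadowing]
{Continuum-wise hyperbolicity and L-shadowing: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artigue, Carvalho, Cordeiro and
Vieitez that continuum-wise hyperbolic homeomorphisms have the L-shadowing
property. We cut a pseudo-orbit into blocks, each with its own length and
scale, and apply Bowen's construction once. The error on a block depends only
on the scales of that block and its two neighbours, so shadowing and limit
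shadowing follow from the same inequality. The proof needs no hyperbolic
cw-metric, no rate of contraction and no characterization of L-shadowing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{Anosov diffeomorphism} contracts its local stable manifolds in the
future and its local unstable manifolds in the past, both at exponential
rates. It also has a \emph{local product structure}: the local stable manifold
of a point meets the local unstable manifold of every nearby point. Bowen's
proof of the shadowing lemma \cite{Bowen} rests on these two facts. An
approximate orbit is corrected by successive intersections, and the
corrections are bounded by a geometric series.

The same scheme applies to expansive homeomorphisms with a local product
structure, after passing to a hyperbolic metric as constructed by Reddy
\cite{Reddy} and Fathi \cite{Fathi}. Kato \cite{Kato} weakened expansiveness
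by asking that the dynamics enlarge non-trivial continua, rather than separate
pairs of points.

Throughout, $f$ is a homeomorphism of a compact metric space $(X,d)$, a
\emph{continuum} is a non-empty compact connected set, and \emph{cw}
abbreviates \emph{continuum-wise}. For $x\in X$ and $r>0$ consider the closed
sets
\begin{align*}
W^s_r(x)&=\{y\in X: d(f^k(y),f^k(x))\leq r \text{ for every } k\geq0\},\\
W^u_r(x)&=\{y\in X: d(f^k(y),f^k(x))\leq r \text{ for every } k\leq0\}.
\end{align*}
Their connected components through $x$ are the \emph{local stable continuum}
$C^s_r(x)$ and the \emph{local unstable continuum} $C^u_r(x)$. All these sets
increase with $r$.

\begin{definition}
We call $f$ \emph{cw-expansive}, with constant $c>0$, when all the sets
$W^s_c(x)\cap W^u_c(x)$, $x\in X$, are totally disconnected.
\end{definition}

Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV24} combined this notion
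with a product structure made of continua.

\begin{definition}
We say that $f$ has the \emph{cw-local-product-structure} when to every $r>0$
there corresponds $\eta>0$ such that
\[
d(p,q)<\eta \quad\text{implies}\quad C^u_r(p)\cap C^s_r(q)\neq\emptyset.
\]
If $f$ is also cw-expansive, it is called \emph{cw-hyperbolic}.
\end{definition}

This class contains non-expansive systems, such as the homeomorphism of
$\mathbb{S}^2$ obtained from a hyperbolic automorphism of $\mathbb{T}^2$ by
identifying $x$ with $-x$. The main theorem of \cite{ACCV24} is that all its
members satisfy a strong form of the shadowing lemma. In this paper we prove
that theorem directly from the two definitions above.

\section{Cw-hyperbolicity and shadowing}

In this section we state the theorem, compare our argument with earlier ones,
and give the proof.

\subsection{The L-shadowing lemma}
The \emph{jumps} of a sequence $(x_k)_{k\in\Z}\subset X$ are the numbers
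$d(f(x_k),x_{k+1})$. The sequence is a \emph{$\delta$-pseudo-orbit} if no jump
exceeds $\delta$, and it is \emph{$\eps$-shadowed} by $z\in X$ if
$d(f^k(z),x_k)\leq\eps$ for every $k\in\Z$. The \emph{shadowing property} asks
that, given $\eps>0$, all $\delta$-pseudo-orbits be $\eps$-shadowed for some
$\delta>0$. The following property was introduced by Carvalho and Cordeiro
\cite{CC}.

\begin{definition}
We say that $f$ has the \emph{L-shadowing property} when to every $\eps>0$
there corresponds $\delta>0$ such that each $\delta$-pseudo-orbit
$(x_k)_{k\in\Z}$ whose jumps tend to zero as $|k|\to\infty$ is $\eps$-shadowed
by a point $z$ with
\[
d(f^k(z),x_k)\to0 \quad\text{as}\quad |k|\to\infty.
\]
\end{definition}

\begin{theorem}[Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV24}]
\label{main}
A cw-hyperbolic homeomorphism of a compact metric space has both the shadowing
property and the L-shadowing property.
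\end{theorem}

Through \cite[Theorems B and F]{ACCV20}, this result yields the spectral
decomposition of cw-hyperbolic homeomorphisms.

The proof in \cite{ACCV24}, which is the only earlier one we know, has three
stages. First, Fathi's construction and Frink's metrization lemma are adapted
to continua with two marked points, which produces a \emph{hyperbolic
cw-metric}. Next, Bowen's argument is carried out with this cw-metric and gives
shadowing. Finally, L-shadowing is deduced from \cite[Theorem E]{ACCV20}, whose
proof is a second infinite sequence of corrections, this time of summable
sizes.

Our proof comes from the observation that corrections need not be summed.
Suppose that the unstable corrections made at all later times fit in one local
unstable continuum of size at most $c$. Going backwards through a long block of
iterates shrinks this continuum as much as we wish, which leaves room for one
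more correction. Uniform contraction is enough for this, so no cw-metric is
needed. Moreover, the block shrinks \emph{every} such continuum, whatever
produced it. Each block can therefore work at its own scale, unrelated to the
scales of the others. When the jumps tend to zero we let the scales tend to
zero, and the same construction gives L-shadowing.

Several ingredients are borrowed. The division into blocks and the successive
intersections are Bowen's, and they are also used in \cite{ACCV24}. Lemma
\ref{contraction} goes back to Kato \cite{Kato}, and to Ma\~n\'e \cite{Mane} in
the expansive case. It appears in the present form, with the same proof, in
\cite[Section 3]{ACC}. The idea of increasing the accuracy along the tails of a
pseudo-orbit is present in the proof of \cite[Theorem E]{ACCV20}. The closest
argument we know is Achigar's proof of shadowing for expansive homeomorphisms
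with a local product structure \cite{Achigar}. It also avoids hyperbolic
metrics, using compactness to bring the error back to a fixed size at each
step. However, it depends on a property of pairs of pseudo-orbits that is
equivalent to expansiveness, and it does not treat limits. What we add is Lemma
\ref{joining}, which joins blocks of arbitrary small scales with a local bound
on the error.

The only external result in the proof is the following classical fact
\cite[Chapter IV]{Nadler}: \emph{every sequence of continua in a compact metric
space has a subsequence converging to a continuum in the Hausdorff metric}.
From now on $f$ is cw-hyperbolic and $c$ is a cw-expansivity constant.

\subsection{Local stable and unstable continua}
We need two properties of these continua. The first is a triangle inequality:
\begin{equation}\label{triangle}
y\in C^u_r(x) \quad\text{implies}\quad C^u_{r'}(y)\subset C^u_{r+r'}(x).
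\end{equation}
Indeed, $C^u_r(x)\cup C^u_{r'}(y)$ is connected, contains $x$ and lies in
$W^u_{r+r'}(x)$. The second is uniform contraction.

\begin{lemma}\label{contraction}
For every $\gamma>0$ there is $N\geq1$ such that
\[
\diam f^n(C^s_c(x))\leq\gamma \quad\text{and}\quad
\diam f^{-n}(C^u_c(x))\leq\gamma
\]
for all $x\in X$ and $n\geq N$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f^{-1}$ exchanges the two inequalities, so we treat the
first. If no $N$ works, there are $p_j\in X$ and $n_j\to\infty$ such that the
continua $K_j=f^{n_j}(C^s_c(p_j))$ have diameter greater than $\gamma$. Along a
subsequence, $f^{n_j}(p_j)$ converges to a point $p$ and $K_j$ converges to a
continuum $K$ with $\diam K\geq\gamma$. For each $k\in\Z$, the set $f^k(K_j)$
lies within distance $c$ of $f^{k+n_j}(p_j)$ as soon as $k+n_j\geq0$. Hence
$f^k(K)$ lies within distance $c$ of $f^k(p)$. This gives
$K\subset W^s_c(p)\cap W^u_c(p)$, contradicting cw-expansiveness.
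\end{proof}

\subsection{Blocks}
Let $(x_k)_{k\in\Z}$ be a sequence in $X$. All intervals below are intervals of
integers.

\begin{definition}
An interval $[a,b]$ of length $n=b-a\geq1$ is an \emph{$r$-block} of
$(x_k)_{k\in\Z}$ if
\begin{enumerate}
\item[(B1)] $d(f^{k-a}(x_a),x_k)\leq r$ for every $k\in[a,b]$,
\item[(B2)] $C^u_r(f^n(y))\cap C^s_r(x_b)\neq\emptyset$ for every
$y\in C^s_c(x_a)$,
\item[(B3)] $f^{-n}(C^u_c(f^n(y)))\subset C^u_r(y)$ for every $y\in X$.
\end{enumerate}
\end{definition}

Conditions (B2) and (B3) say that the block accepts errors of size $c$, stable
from the left and unstable from the right, and passes on errors of size $r$.

\begin{lemma}\label{blocks}
For every $r>0$ there are $N\geq1$ and $\alpha>0$ such that, for any sequence
$(x_k)_{k\in\Z}$, the interval $[a,a+N]$ is an $r$-block whenever
$d(f(x_k),x_{k+1})\leq\alpha$ for $a\leq k<a+N$.
\end{lemma}

\begin{proof}
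By the cw-local-product-structure there is $\gamma\in(0,r]$ such that
\[
d(p,q)\leq2\gamma \quad\text{implies}\quad C^u_r(p)\cap C^s_r(q)\neq\emptyset.
\]
Take $N$ from Lemma \ref{contraction} for this $\gamma$. By uniform continuity,
take $\alpha>0$ such that $d(p,q)\leq\alpha$ implies
$d(f^j(p),f^j(q))\leq\gamma/N$ for $0\leq j<N$. For $k\in[a,a+N]$ we have
\[
d(f^{k-a}(x_a),x_k)\leq\sum_{l=a}^{k-1}d(f^{k-l}(x_l),f^{k-l-1}(x_{l+1}))
\leq\gamma,
\]
which proves (B1). If $y\in C^s_c(x_a)$, then
\[
d(f^N(y),x_{a+N})\leq d(f^N(y),f^N(x_a))+d(f^N(x_a),x_{a+N})\leq2\gamma,
\]
which proves (B2). For any $y\in X$, the set $f^{-N}(C^u_c(f^N(y)))$ is
connected, contains $y$, and lies in $W^u_r(y)$ by the choice of $N$. This
proves (B3).
\end{proof}

Now we join consecutive blocks.

\begin{lemma}\label{joining}
Let $(t_i)_{i\in\Z}$ be a strictly increasing sequence of integers. Suppose
that each $[t_i,t_{i+1}]$ is an $r_i$-block of $(x_k)_{k\in\Z}$, with
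$0<r_i\leq c/2$. Then there is $z\in X$ such that, for every $i\in\Z$,
\begin{equation}\label{estimate}
d(f^k(z),x_k)\leq r_{i-1}+2r_i+r_{i+1}
\quad\text{for every}\quad k\in[t_i,t_{i+1}].
\end{equation}
\end{lemma}

\begin{proof}
Write $n_i=t_{i+1}-t_i$ and fix $\ell\geq1$. Starting from
$y_{-\ell}=x_{t_{-\ell}}$, choose successively
\[
y_{i+1}\in C^u_{r_i}(f^{n_i}(y_i))\cap C^s_{r_i}(x_{t_{i+1}}),
\qquad i\geq-\ell.
\]
This is possible by (B2), because at every step
\begin{equation}\label{stable}
y_i\in C^s_{r_{i-1}}(x_{t_i})\subset C^s_c(x_{t_i}).
\end{equation}
Let $U_i=f^{-t_i}(C^u_{r_i}(y_i))$. If $i\geq-\ell$ and $z\in U_{i+1}$, then
\eqref{triangle} gives
\begin{equation}\label{unstable}
f^{t_{i+1}}(z)\in C^u_{r_{i+1}}(y_{i+1})
\subset C^u_{r_i+r_{i+1}}(f^{n_i}(y_i)).
\end{equation}
This has two consequences. First, $r_i+r_{i+1}\leq c$, so (B3) gives
$z\in U_i$. Second, $z$ satisfies \eqref{estimate} for this $i$. Indeed, for
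$k=t_i+j$ with $0\leq j\leq n_i$,
\begin{align*}
d(f^k(z),x_k)
&\leq d(f^k(z),f^j(y_i))+d(f^j(y_i),f^j(x_{t_i}))+d(f^j(x_{t_i}),x_k)\\
&\leq (r_i+r_{i+1})+r_{i-1}+r_i
\end{align*}
by \eqref{unstable}, \eqref{stable} and (B1), respectively.

Thus $U_\ell\subset U_{\ell-1}\subset\dots\subset U_{-\ell}$, and any point
$z_\ell$ of the non-empty set $U_\ell$ satisfies \eqref{estimate} for
$-\ell\leq i<\ell$. The bound does not depend on $\ell$, so an accumulation
point of $(z_\ell)_{\ell\geq1}$ satisfies it for every $i\in\Z$.
\end{proof}

\subsection{The shadowing and L-shadowing properties}
It remains to cut a pseudo-orbit into blocks.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps>0$. We may assume $\eps\leq c$. For each integer $m\geq1$, let $N_m$
and $\alpha_m$ be given by Lemma \ref{blocks} for $r=\frac{\eps}{4m}$. Put
$\delta=\alpha_1$ and let $(x_k)_{k\in\Z}$ be a $\delta$-pseudo-orbit.

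Starting at $t_0=0$, we lay intervals $[t_i,t_{i+1}]$ end to end, to the right
for $i=0,1,\dots$ and to the left for $i=-1,-2,\dots$. At step $i$ one endpoint
is already known, and the candidates are
\[
[t_i,\,t_i+N_m] \quad\text{if } i\geq0,
\qquad
[t_{i+1}-N_m,\,t_{i+1}] \quad\text{if } i<0,
\]
with $1\leq m\leq|i|+1$. We take the candidate with the largest $m$ for which
it is an $\frac{\eps}{4m}$-block, and put $r_i=\frac{\eps}{4m}$. Such an $m$
exists, since $m=1$ qualifies by the choice of $\delta$.

Let $z$ be given by Lemma \ref{joining}. Since $r_i\leq\eps/4$ for every $i$,
inequality \eqref{estimate} shows that $z$ $\eps$-shadows $(x_k)_{k\in\Z}$.
This proves the shadowing property.

Suppose in addition that the jumps tend to zero as $|k|\to\infty$, and fix $m$.
The candidates at step $i$ lie in $\{k:|k|\geq|i|-1\}$. So for large $|i|$ all
jumps in the candidate of index $m$ are at most $\alpha_m$. That candidate then
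qualifies, and $r_i\leq\frac{\eps}{4m}$. Hence $r_i\to0$ as $|i|\to\infty$, and
\eqref{estimate} gives $d(f^k(z),x_k)\to0$ as $|k|\to\infty$. This proves the
L-shadowing property.
\end{proof}

\begin{remark}
The proof also covers expansive homeomorphisms with the usual local product
structure, on any compact metric space. Write $W^s_r$ and $W^u_r$ in place of
$C^s_r$ and $C^u_r$, and let $c$ be an expansivity constant. Then
\eqref{triangle} is the ordinary triangle inequality, the proof of Lemma
\ref{contraction} works with compact sets in place of continua, and the rest is
unchanged. This recovers at once the shadowing property (see \cite{Achigar})
and the L-shadowing property (see \cite{CC}) of these systems.
\end{remark}

\end{document}
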